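\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
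\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\title{Tesler identities for all finite subgroups of $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Romero and Wen proved a Tesler identity for the wreath Macdonald polynomials of $\ZZ/r\ZZ$ when $r>2$.
We prove the identity for every finite subgroup $\Gamma\subset SL_2(\CC)$, on every component of the $\Gamma$-fixed Hilbert scheme, and for the nabla operator attached to any linear character of $\Gamma$.
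This covers $r=2$ and the groups of types $D$ and $E$.
We also obtain the adjoint of nabla, Macdonald--Koornwinder duality, and the evaluation formula for all $\Gamma$.
The proof shows that the two sides of the identity are the classes of two resolutions of one ideal sheaf.
\end{abstract}
\maketitle

\section{Introduction}
Write $H_\lambda$ for the modified Macdonald polynomial of a partition $\lambda$, and put
\[
B_\lambda=\sum_{(a,b)\in\lambda}q^at^b,\qquad M=(1-q)(1-t),\qquad D_\lambda=MB_\lambda-1.
\]
Let $\Omega[X]=\sum_n h_n[X]$, let $\TT g=g[X+1]$, and let $\nabla H_\lambda=\prod_{(a,b)\in\lambda}(-q^at^b)H_\lambda$.
Garsia, Haiman, and Tesler \cite{GHT} proved the \textit{Tesler identity}
\begin{equation}\label{Classical}
\Omega\left[-\frac{XD_\lambda}{M}\right]=\nabla\,\Omega\left[-\frac{X}{M}\right]\TT H_\lambda .
\end{equation}
Under the modified Macdonald pairing, the left side represents the functional $g\mapsto g[D_\lambda]$.
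For this reason, Macdonald--Koornwinder duality and the evaluation formula can be read off from \eqref{Classical}.

\subsection{Wreath Macdonald polynomials}
Haiman \cite{Hai03} proposed a Macdonald theory for the groups $\Gamma_n=\Gamma\wr\Sigma_n$, where $\Gamma$ is any finite subgroup of $SL_2(\CC)$.
For $\Gamma=\ZZ/r\ZZ$ it gives the wreath Macdonald polynomials, whose existence is due to Bezrukavnikov and Finkelberg \cite{BF}; see \cite{OS} for a survey.

Romero and Wen \cite[Theorems 1.1 and 1.2]{RW} extended \eqref{Classical} to these polynomials when $r>2$.
The five-term relations of \cite{RW2} and the Ext operators of \cite{AW} were derived from their identity.
Its proof uses the triangularity of $H_\lambda$ and eigenoperators coming from the quantum toroidal algebra of $\mathfrak{sl}_r$.
The eigenoperator formulas were established only for $r>2$, and a noncyclic group has no triangular basis to begin with.
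For $r=2$ and the empty core, Oblomkov \cite{Obl} has proved some consequences of the identity by geometric means.
In another direction, Bourgine, Cassia, and Stoyan \cite{BCS} extended \eqref{Classical} to higher rank, with $\Gamma$ trivial.
To our knowledge, the identity itself has remained open for $r=2$ and has not been formulated for noncyclic groups.

\subsubsection{Main result}
We describe the setting briefly; Section \ref{WreathSec} has the full definitions.
Let $R=\CC[x,y]$.
The components $\fM_{\alpha,n}$ of the scheme of $\Gamma$-stable ideals $I\subset R$ of finite colength are indexed by an element $\alpha$ of a root lattice $Q\subset\Rep(\Gamma)$ and an integer $n\ge0$.
The component $\fM_{\alpha,0}$ is a single ideal $I_\alpha$, the \textit{core}, and it contains every $I\in\fM_{\alpha,n}$.

There is one alphabet $X^{(\rho)}$ for each irreducible representation $\rho$ of $\Gamma$.
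In place of $H_\lambda$ we take the Frobenius series $H$ of the normalized Procesi bundle on $\fM_{\alpha,n}$.
It is a symmetric function with coefficients in the equivariant $K$-group $K_T(\fM_{\alpha,n})$.
Let $M$ be the class of the Koszul complex of $(x,y)$, and set
\[
D=M\cdot[R/I]-1,\qquad
\EE=\Omega\Big[-\sum_\rho X^{(\rho)}(D/M)^{(\rho)}\Big],\qquad
V^{(\kappa)}=\Hom_\Gamma(\kappa,I_\alpha/I).
\]
Here $\kappa$ is a linear character of $\Gamma$, so that $V^{(\kappa)}$ is a bundle of rank $n$.
There is a unique degree-preserving operator $\nabla^{(\kappa)}_\alpha$ on symmetric functions such that $\nabla^{(\kappa)}_\alpha H=(-1)^n\det V^{(\kappa)}\cdot H$ for all $n$.
For the trivial character $\one$, we abbreviate it to $\nabla_\alpha$.
Finally, $\TT[X^{(\kappa)}]$ adds $1$ to the alphabet $X^{(\kappa)}$, and $H[\kappa]$ is the coefficient of $s_n[X^{(\kappa)}]$ in $H$.

\begin{thm}\label{Main}
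Let $\Gamma\subset SL_2(\CC)$ be any finite subgroup and $\kappa$ any linear character of $\Gamma$.
On every component $\fM_{\alpha,n}$ we have $H[\kappa]=\det V^{(\kappa)}/\det V^{(\one)}$ and
\begin{equation}\label{MainEq}
\EE=\nabla^{(\kappa)}_\alpha\,\Omega\left[-\frac{X^{(\kappa)}}{M}\right]\TT[X^{(\kappa)}]\left(\frac{H}{H[\kappa]}\right).
\end{equation}
\end{thm}

For cyclic $\Gamma$, the class $H$ restricts to $H_\lambda$ at the monomial ideal of $\lambda$.
We thus get the following, in the notation of \cite{RW}.

\begin{cor}\label{CyclicCor}
Let $r\ge2$ and $k\in\ZZ/r\ZZ$.
For a partition $\lambda$ with $r$-core $\alpha$, let $T_\lambda^{(k)}$ be the product of $-q^at^b$ over the boxes $(a,b)\in\lambda\setminus\alpha$ with $b-a\equiv k$, so that $\nabla_\alpha^{(k)}H_\lambda=T^{(k)}_\lambda H_\lambda$.
Then
\[
\EE_\lambda=\frac{T^{(0)}_\lambda}{T^{(k)}_\lambda}\,\nabla_\alpha^{(k)}\,\Omega\left[\frac{X^{(k)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]\TT[X^{(k)}]H_\lambda .
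\]
Moreover, Theorems 1.1 and 1.2 of \cite{RW} hold for all $r\ge2$.
\end{cor}

For $r>2$ and $k=0$, the displayed formula is the theorem of Romero and Wen.
For $k\neq0$ it differs from their shifted identity, which keeps the color $0$ nabla and changes the core.

\subsubsection{Symmetry of nabla}
A linear character $\eta$ acts on symmetric functions by $X^{(\rho)}\mapsto X^{(\eta\rho)}$.
Write $\alpha^*$ for the dual of the virtual representation $\alpha$.

\begin{thm}\label{Adjoint}
Let $\eta$ be a linear character and let $\kappa\in\{\one,\eta\}$.
For the wreath Macdonald pairing, the adjoint of $\nabla^{(\kappa)}_\alpha$ is $\eta^{-1}\nabla^{(\kappa)}_{-\eta\alpha^*}\eta$.
In particular, $\nabla_\alpha$ is adjoint to $\nabla_{-\alpha^*}$, and $\eta^{-1}\nabla_{\eta\alpha}\eta=\nabla_\alpha$.
\end{thm}

For cyclic groups, $-\alpha^*$ is the core denoted $w_0\alpha$ in \cite{RW}, where the last two assertions are proved for $r>2$.

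\subsubsection{Applications}
Let $\iota$ exchange each $\rho$ with $\rho^*$, and let $\lambda_{-u}(V)=\sum_j(-u)^j[\Lambda^jV]$.

\begin{thm}\label{Duality}
Let $\eta$ be a linear character and $\alpha'=-\eta\alpha^*$.
On $\fM_{\alpha,n}\times\fM_{\alpha',m}$, with primes marking classes from the second factor,
\[
\lambda_{-u}\big(V'^{(\eta)}\big)\,H[1+u\eta\iota D']=\lambda_{-u}\big(V^{(\eta)}\big)\,H'[1+u\eta\iota D].
\]
In particular, if $D_{\alpha'}$ is the value of $D$ at $I_{\alpha'}$, then
\begin{equation}\label{Eval}
H[1+u\eta\iota D_{\alpha'}]=\lambda_{-u}\big(V^{(\eta)}\big),\qquad H[\eta\iota D_{\alpha'}]=(-1)^n\det V^{(\eta)}.
\end{equation}
\end{thm}

\subsection{Methods}
We use no quantum algebra.
We deform $R\rtimes\Gamma$ over a line, so that its center becomes a threefold with a single singular point.
On a product of two deformed Hilbert schemes, let $\cF$ be the ideal of the locus where the two families of points meet.
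Each side of \eqref{MainEq} lifts to a complex, and we show that both complexes resolve $\cF$ (Theorems \ref{DeltaThm} and \ref{MatchThm}).
The proofs compare the length of a complex with the codimension of the locus where it could fail to be exact.
The deformation raises the codimension of the worst loci by one, which is exactly what the estimates need.

Arguments of this kind go back to \cite{BKR,Hai01}, and Losev \cite{Los} used a one-parameter deformation to gain codimension in his classification of Procesi bundles.
Our second complex is modeled on Scala's complex for tautological bundles \cite{Sca}; see also \cite{Kru}.
The two deep inputs are Haiman's theorem on the isospectral Hilbert scheme and Losev's classification.

\subsection{Outline}
Section \ref{WreathSec} contains the definitions, and Section \ref{DefSec} constructs the deformation.
Section \ref{TeslerSec} proves Theorem \ref{Main}.
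Section \ref{CyclicSec} matches our conventions with Haiman's definition of $H_\lambda$.
Section \ref{ConsSec} proves Theorems \ref{Adjoint} and \ref{Duality} and Corollary \ref{CyclicCor}.

\section{Wreath Macdonald theory}\label{WreathSec}
The trivial group is covered by \eqref{Classical}, so assume $\Gamma\ne1$.
If $\Gamma$ is cyclic, we take it to be diagonal and let $T$ be the diagonal torus of $GL_2$.
Otherwise $T$ is the group of scalars.
The weights of $x$ and $y$ are $q$ and $t$; thus $q=t$ in the noncyclic case.
Put $\KK=\mathrm{Frac}\Rep(T)$, $\Pi=R\rtimes\Gamma$, and $\Pi_n=R^{\otimes n}\rtimes\Gamma_n$.

\subsection{Symmetric functions}
\subsubsection{Frobenius series}
Let $\Lambda_\Gamma=\bigoplus_n\Lambda_\Gamma^n$ be the ring of symmetric functions over $\KK$ in the alphabets $X^{(\rho)}$.
The irreducible $\Gamma_n$-modules $V_{\vec\gamma}$ correspond to the multi-Schur functions $s_{\vec\gamma}$ \cite[I, Appendix B]{Mac}, which are orthonormal for the Hall pairing $\langle-,-\rangle$.
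For a $T$-equivariant bundle $N$ of $\Gamma_n$-modules, set
\[
\Frob N=\sum_{\vec\gamma}[\Hom_{\Gamma_n}(V_{\vec\gamma},N)]\,s_{\vec\gamma}.
\]
Induction corresponds to multiplication, and restriction to addition of alphabets.
If $\sgn$ is the sign character of $\Sigma_n$, then $(\Frob N)[-X]=(-1)^n\Frob(N\otimes\sgn)$.

\subsubsection{Plethysm and the pairing}
Let $E=\sum_\rho E^{(\rho)}\rho$ be a virtual $\Gamma$-module with coefficients in $\KK$ or in localized $K$-theory.
We write $g[E]$ for the plethystic substitution $X^{(\rho)}\mapsto E^{(\rho)}$, and we put $\iota E=\sum_\rho E^{(\rho)}\rho^*$.
We write $g[EX]$ for the substitution
\[
X^{(\rho)}\mapsto EX^{(\rho)}=\sum_{\rho'}(E\rho)^{(\rho')}X^{(\rho')},
\]
which corresponds to tensoring with $E^{\otimes n}$.
In particular, $\sum_n\Frob(E^{\otimes n})=\Omega[\sum_\rho X^{(\rho)}E^{(\rho)}]$.

Let $\mathsf L$ be the span of $x$ and $y$, and let $M=1-\mathsf L+qt$.
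Then $1/M$ is the character of $R$.
The \textit{wreath Macdonald pairing} is
\[
\langle g,h\rangle'=\langle g[\iota X],h[-MX]\rangle .
\]
It is symmetric and nondegenerate, each linear character is self-adjoint for it, and the Cauchy formula gives
\begin{equation}\label{DeltaFn}
\Big\langle g,\ \Omega\Big[-\sum_\rho X^{(\rho)}(E/M)^{(\rho)}\Big]\Big\rangle'=g[\iota E].
\end{equation}

\subsection{Hilbert schemes}
\subsubsection{Cores}
Let $Q=(2-\mathsf L)\Rep(\Gamma)$, where we forget the action of $T$.
This is a copy of the root lattice of the Dynkin type of $\Gamma$, and it is stable under duality and under tensoring with characters.
A $\Gamma$-stable ideal $I$ of finite colength has an invariant
\[
\alpha(I)=[I\Lotimes_R\CC]-1=-(2-\mathsf L)[R/I]\in Q .
\]
The next statement is standard in the theory of quiver varieties \cite{Nak,CB}; see \cite[\S7.2]{Hai03}.

\begin{prop}
For each $\alpha\in Q$, there is a unique ideal $I_\alpha$ of least colength with invariant $\alpha$.
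The components of the scheme of $\Gamma$-stable ideals of finite colength are the loci $\fM_{\alpha,n}$ where $[R/I]=[R/I_\alpha]+n[\CC\Gamma]$.
Each is smooth, symplectic, and irreducible of dimension $2n$.
\end{prop}

The intersections of $I_\alpha$ with the ideals of $n$ free orbits are dense in $\fM_{\alpha,n}$.
Hence every $I\in\fM_{\alpha,n}$ lies in $I_\alpha$, and $\fM_{\alpha,n}$ is the scheme of quotients of $I_\alpha$ of class $n[\CC\Gamma]$.
The support of the quotient defines a projective symplectic resolution $\pi:\fM_{\alpha,n}\to\CC^{2n}/\Gamma_n$.

\subsubsection{Procesi bundles}
Regard the $\Pi_n$-module $I_\alpha^{\otimes n}$ as a sheaf on $\CC^{2n}/\Gamma_n$, and set
\[
P=\big(\pi^*I_\alpha^{\otimes n}\big)^{\vee\vee}.
\]

\begin{thm}\label{Procesi}
The sheaf $P$ is locally free, $\End(P)=\Pi_n$, and $\Ext^{>0}(P,P)=0$.
\end{thm}

This is a consequence of Losev's classification, and we derive it in \ref{ProcesiSec}.
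It says that $P$ is a Procesi bundle in the sense of \cite{Los}; such a bundle is called \textit{normalized} if its $\Gamma_n$-invariant part is $\cO$.
We define $H=\Frob(P)/[P^{\Gamma_n}]$, so that $H[\one]=1$.

\subsubsection{The nabla operator}
By \cite[Proposition 2.2]{BK}, the functor $R\Gamma(P\otimes-)$ is a derived equivalence onto $\Pi_n$-modules, with inverse $P^\vee\Lotimes_{\Pi_n}-$.
Applying it to skyscraper sheaves shows that, for closed points $z$ and $z'$,
\begin{equation}\label{Orth}
P_z^\vee\otimes_{\Pi_n}P_{z'}=\Hom_{\Pi_n}(P_{z'},P_z)^*=0\qquad\text{if }z\ne z'.
\end{equation}
It also gives an isomorphism $\Phi:\Lambda^n_\Gamma\to K_T(\fM_{\alpha,n})\otimes\KK$, with
\begin{equation}\label{PhiEq}
\Phi(\Frob N)=[P^\vee\Lotimes_{\Pi_n}N],\qquad \Phi^{-1}(\xi)=\chi(\xi\cdot\Frob P).
\end{equation}
Here $\Frob(\Pi_n\otimes_{\Gamma_n}U)=(\Frob U)[X/M]$.
By the Koszul resolution, the first formula also holds for families of modules over a smooth $T$-variety.
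We define
\[
\nabla_\alpha^{(\kappa)}=\Phi^{-1}\circ(-1)^n\det V^{(\kappa)}\circ\Phi\quad\text{on }\Lambda_\Gamma^n .
\]
By \eqref{PhiEq}, this is equivalent to the description in the introduction.

\section{Deformed Hilbert schemes}\label{DefSec}
In this section and the next, tensor powers are taken over $\CC[s]$ and products of varieties over $\Aff=\Spec\CC[s]$.

\subsection{The deformed algebra}
Let $c=\sum_{g\ne1}c_gg$ be a generic central element of $\CC\Gamma$ with no constant term, and let
\[
A=\big(\CC[s]\langle x,y\rangle\rtimes\Gamma\big)/(xy-yx-sc),\qquad A_n=A^{\otimes n}\rtimes\Sigma_n .
\]
The torus acts, with $s$ of weight $qt$.
Let $e\in\CC\Gamma$ be the idempotent of $\one$, and let $f$ be the idempotent of a linear character $\kappa$.
We use the following facts from \cite{CBH,EG}.
\begin{itemize}
\item The algebra $A$ is free over $\CC[s]$, and $A/sA=\Pi$.
Its Koszul bimodule resolution over $\CC[s]$ has length $2$.
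\item It is finite over its center $Z\cong eAe$.
The fiber of $Y=\Spec Z$ at $s=0$ is $\CC^2/\Gamma$, whose singular point we call $o$.
The complement $Y^\circ=Y\setminus\{o\}$ is smooth over $\Aff$, with symplectic fibers.
\item On $Y^\circ$, the module $Ae$ is a vector bundle whose fibers are regular representations of $\Gamma$, and $A$ is its endomorphism algebra.
Thus, on $Y^\circ$, the functor $N\mapsto fN$ is an equivalence from $A$-modules to $\cO$-modules.
\end{itemize}

Fix $J=I_\alpha\otimes\eta$, where $\eta$ is a linear character.
We only need $\eta\ne\one$ in Section \ref{ConsSec}.

\begin{lem}\label{CoreDef}
There is a $T$-equivariant $A$-module $\cJ$, flat over $\CC[s]$, with $\cJ/s\cJ=J$ and with a resolution
\begin{equation}\label{JRes}
0\to A\otimes_\Gamma U_1\to A\otimes_\Gamma U_0\to\cJ\to0,\qquad [U_0]-[U_1]=\eta(1+\alpha)\in\Rep(\Gamma).
\end{equation}
The module $f\cJ$ is a line bundle on $Y^\circ$.
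\end{lem}

\begin{proof}
Lift the differential of an equivariant free resolution of $J$ to $A$.
The lift is graded and injective modulo $s$, so it is injective and its cokernel $\cJ$ is flat.
Next, $\Ext^1_\Pi(J,J)\cong\Hom_\Pi(I_\alpha,R/I_\alpha)$ is the tangent space of the point $\fM_{\alpha,0}$, and so it vanishes.
The graded Nakayama lemma gives $\Ext_A^1(\cJ,\cJ)=0$.
A finitely generated module of projective dimension exactly $1$ over a local ring has nonzero self-extensions.
Hence $f\cJ$ is locally free on $Y^\circ$.
Its rank is $1$, as one sees at $s=0$.
\end{proof}

\subsection{Quot schemes}
Let $\cM_n\to\Aff$ be the scheme of $A$-module quotients of the fibers of $\cJ$ that have class $n[\CC\Gamma]$.
It carries a universal sequence
\[
0\to\cI\to\cJ\otimes\cO\to\cQ\to0 .
\]
The action of $Z$ on the rank $n$ bundle $e\cQ$ defines a projective map $\pi:\cM_n\to\cS_n=Y^n/\Sigma_n$.
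Let $\cS_n^\circ$ be the open set of cycles that avoid $o$.
Its preimage is the relative Hilbert scheme $\cM_n^\circ=\Hilb^n(Y^\circ/\Aff)$.

Quotients with disjoint supports can be added.
For $n=n_1+n_2$, this gives an \'etale map to $\cM_n$ from the locus of disjoint cycles in $\cM_{n_1}\times\cM_{n_2}$.
It is the base change of the corresponding map of symmetric powers.
We call this \textit{factorization}.

\begin{lem}\label{Fibers}
The scheme $\cM_n$ is smooth over $\Aff$, and its fiber at $s=0$ is $\fM_{\alpha,n}$.
If a cycle in $\cS_n$ contains exactly $N$ distinct points other than $o$, then the fiber of $\pi$ over it has dimension at most $n-N$.
In particular, $\cM_n\setminus\cM_n^\circ$ has codimension at least $2$.
\end{lem}

\begin{proof}
The special fiber is $\fM_{\alpha,n}$ by construction.
It is smooth and irreducible, and it meets $\cM_n^\circ$, which is smooth over $\Aff$ of dimension $2n+1$.
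At each closed point of the special fiber, the local ring therefore has dimension at least $2n+1$, while its maximal ideal is generated by $s$ and $2n$ other elements.
This proves smoothness.

By factorization, a fiber of $\pi$ is a product over the points of the cycle.
A point $p\ne o$ of multiplicity $n_p$ contributes a punctual Hilbert scheme, of dimension $n_p-1$.
The point $o$ contributes at most $n_o$, because symplectic resolutions are semismall \cite{Kal}.
For the last claim, a stratum of cycles containing $o$ has dimension $2N$ with $N<n$, so its preimage has dimension at most $2n-1$.
\end{proof}

\subsection{Deformed Procesi bundles}\label{ProcesiSec}
\subsubsection{The classification}
Write $\fM=\fM_{\alpha,n}$.
Being a projective symplectic resolution of $\CC^{2n}/\Gamma_n$, it is one of the Hamiltonian reductions considered in \cite{Los}, by \cite{BC}.
Let $\widetilde\fM\to\mathfrak p=H^2(\fM,\CC)$ be its universal graded Poisson deformation, and let $W$ be the Namikawa Weyl group.
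Let $\mathbf H$ be the family of symplectic reflection algebras of $\Gamma_n$ with zero quantum parameter, over its parameter space $\mathfrak c$.

\begin{thm}\label{LosevThm}
The following hold.
\begin{enumerate}
\item \textup{(Namikawa \cite{Nam1,Nam2})} The graded Poisson deformations of $\CC^{2n}/\Gamma_n$ are classified by maps to $\mathfrak p/W$.
The deformation $\Spec\CC[\widetilde\fM]$ corresponds to the quotient map $\mathfrak p\to\mathfrak p/W$.
\item \textup{(Losev \cite[Theorem 1.1 and \S\S2.3--2.4]{Los})} A normalized Procesi bundle on $\fM$ extends uniquely to $\widetilde\fM$.
The endomorphism algebra of the extension is $\nu^*\mathbf H$ for a linear isomorphism $\nu:\mathfrak p\to\mathfrak c$, and this identifies $\CC[\widetilde\fM]$ with the spherical subalgebra of $\nu^*\mathbf H$ as graded Poisson deformations.
The maps $\nu$ that arise form one full $W$-orbit.
\end{enumerate}
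\end{thm}

Define a sheaf of $A_n$-modules on $\cM_n$ by $\cP=(\pi^*\cJ^{\otimes n})^{\vee\vee}$.

\begin{thm}\label{DefProcesi}
The sheaf $\cP$ is locally free, $\End(\cP)=A_n$, and $\Ext^{>0}(\cP,\cP)=0$.
\end{thm}

\begin{proof}
The relative symplectic form of $\cM_n^\circ$ extends to $\cM_n$ by Lemma \ref{Fibers}.
It stays nondegenerate, since it could only degenerate along a divisor.
So $\cM_n$ is the pullback of $\widetilde\fM$ along a line $s\mapsto s\zeta$.

The algebra $A_n$ is the pullback of $\mathbf H$ along the line $s\mapsto(0,sc)$, where the first coordinate is the parameter of the transpositions.
Its spherical subalgebra is $\CC[\cS_n]=\CC[\cM_n]$.
Thus, for any $\nu$ in Theorem \ref{LosevThm}, the points $\zeta$ and $\nu^{-1}(0,c)$ define the same deformation of $\CC^{2n}/\Gamma_n$ and are $W$-conjugate.
We may therefore choose the Procesi bundle so that $\nu(\zeta)=(0,c)$.
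We obtain a bundle $\cR$ on $\cM_n$ with
\[
\End(\cR)=A_n,\qquad\Ext^{>0}(\cR,\cR)=0,\qquad\cR^{\Gamma_n}=\cO .
\]

The resulting identification of $\CC[\cM_n]$ with $\CC[\cS_n]$ is $\pi^*$.
Indeed, the two differ by a graded automorphism that is trivial modulo $s$.
If it were trivial modulo $s^k$ but not modulo $s^{k+1}$, it would give a nonzero derivation of $\CC[\CC^{2n}]^{\Gamma_n}$ of degree $-2k$.
Such a derivation lifts to a polynomial vector field, and these have degree at least $-1$.

Now $H^0(\cR)=\Hom(\cR^{\Gamma_n},\cR)=(Ae)^{\otimes n}$.
We claim that $\cR$ can be chosen so that $\pi^*H^0(\cR)\to\cR$ is onto in codimension one.
By Lemma \ref{Fibers}, the only exceptional divisor of $\pi$ is the one on which two points of $Y^\circ$ collide, and we may assume $n\geq 2$.
Generically along this divisor, $\pi$ is a family of minimal resolutions of $A_1$ singularities, with fiber $C\cong\mathbb P^1$.
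Since $\Ext^1(\cR,\cR)=0$, the degrees of the summands of $\cR|_C$ differ by at most $1$.

The line bundle $\cR^-=\Hom_{\Gamma_n}(\sgn,\cR)$ has nonzero degree on $C$, because $H^0(\cR^-)=\Lambda^nZ$ is not invertible along the diagonal.
If the degree is $-1$, replace $\cR$ by $\cR\otimes(\cR^-)^{-1}$ and twist the action of $\Sigma_n$ by $\sgn$.
This preserves the three displayed properties and makes the degree $1$.
All summands of $\cR|_C$ then have degree $0$ or $1$, so $\cR$ is globally generated near $C$.
This proves the claim, and hence $\cR=(\pi^*(Ae)^{\otimes n})^{\vee\vee}$.

Finally, $\cJ=Ae\otimes e\cJ$ on $Y^\circ$, and $(e\cJ)^{\boxtimes n}$ descends to a line bundle on $\cS_n^\circ$.
So $\cP$ and $\cR$ differ by a line bundle on $\cM_n^\circ$, and therefore on $\cM_n$.
\end{proof}

\subsubsection{Properties}
Let $\cH$ be the pushforward to $\cM_n^\circ$ of the structure sheaf of the isospectral Hilbert scheme.
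Since $Y^\circ\to\Aff$ is \'etale locally a trivial family of planes, Haiman's theorem \cite{Hai01} applies.
It says that $\cH$ is locally free of rank $n!$, and that multiplication followed by projection to the sign component $\cH^-$ is a perfect pairing.
Let $\cP^{f,+}$ and $\cP^{f,-}$ be the trivial and sign components of $f^{\otimes n}\cP$.

\begin{prop}\label{Props}
The bundle $\cP$ has the following properties.
\begin{enumerate}
\item On $\cM_n^\circ$, we have $\cP=\cH\otimes_{\cO_{Y^n}}\cJ^{\otimes n}$.
Up to line bundles, $f^{\otimes n}\cP$ is $\cH$ and its dual is $\cH\otimes\sgn$.
\item Under factorization, $\cP_n$ pulls back to $\Ind(\cP_{n_1}\boxtimes\cP_{n_2})$.
\item We have $\cP^{f,-}=\det f\cQ$, and $\Lambda^n(f\cJ)$ generates this line bundle.
The ratio $\cP^{f,-}/\cP^{f,+}$ does not depend on $f$.
\item The restriction of $\cP$ to $s=0$ is $P\otimes\eta^{\otimes n}$.
\end{enumerate}
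\end{prop}

\begin{proof}
A locally free quotient of full rank of a coherent sheaf is its double dual.
Applied to $\pi^*\cJ^{\otimes n}$, this gives (1).
Applied to $\pi^*\Lambda^n(f\cJ)\to\det f\cQ$, it gives the first part of (3).
The ratio in (3) is $\cH^-$ on $\cM_n^\circ$, which determines it.
Part (2) holds because double duals commute with \'etale pullback.

For (4), note that $\cP_1=\cQ$.
By (1) and (2), the map $\pi^*\cJ^{\otimes n}\to\cP$ is onto wherever $o$ has multiplicity at most $1$.
By Lemma \ref{Fibers}, the remaining locus has codimension at least $2$ in the special fiber.
So $\cP|_{s=0}$ is the double dual of $\pi^*J^{\otimes n}$.
\end{proof}

Theorem \ref{Procesi} follows from Theorem \ref{DefProcesi} and part (4).
Part (3) gives the formula for $H[\kappa]$ in Theorem \ref{Main}.

\section{Tesler identity}\label{TeslerSec}
Take $J=I_\alpha$.
We work on the smooth variety $\cX=\cM_m\times\cM_n$, of dimension $2m+2n+1$.
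Primes mark objects from the second factor.

\subsection{Setup}
\subsubsection{Depth}
We say that a perfect complex has \textit{length at most $a$} at a point $z$ if its stalk is quasi-isomorphic to a finite free complex in degrees $\ge-a$.
This can be checked on the derived fiber at $z$.

\begin{lem}\label{Depth}
Let $E$ be a perfect complex on a smooth variety, of length at most $a$ at a point $z$ of codimension $c$.
Then $H^i_z(E)=0$ for $i<c-a$.
If $j$ is the lowest degree in which $E_z$ has cohomology, and $z$ is an associated point of the $j$th cohomology sheaf, then $j\ge c-a$.
\end{lem}

\begin{proof}
A free module over $\cO_z$ has local cohomology only in degree $c$.
In the second statement, $H^j_z(E)\neq0$.
\end{proof}

\subsubsection{Strata}
A point $z\in\cX$ gives two cycles $\sum m_pp$ and $\sum n_pp$ on the same fiber of $Y$.
Let $\Theta$ consist of $o$ and the points common to both cycles.
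Put
\[
a(z)=\sum_{p\in\Theta}m_p,\qquad b(z)=\sum_{p\in\Theta}n_p,\qquad
\epsilon(z)=\begin{cases}1&\text{if }m_o+n_o>0,\\0&\text{otherwise.}\end{cases}
\]
Let $\cW$ be the closure of the locus where both cycles are reduced, avoid $o$, and share exactly one point.
Give $\cW$ the reduced structure, and let $\cF\subset\cO_\cX$ be its ideal.
This definition is symmetric in the two factors.

\begin{lem}\label{Strata}
Every $z\in\cX$ has codimension at least $a(z)+b(z)+\epsilon(z)$.
If $z$ has codimension $2$ and its cycles meet, then $z$ is a generic point of $\cW$.
\end{lem}

\begin{proof}
Stratify $\cX$ by the multiplicities, and count dimensions using Lemma \ref{Fibers}.
Each point $p\ne o$ moves in two dimensions.
It adds $m_p+n_p$ to the codimension if it lies in both cycles, and $m_p+n_p-1$ if it lies in only one.
The point $o$ adds at least $m_o+n_o$.
If $o$ occurs, then $s=0$, which adds one more.
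\end{proof}

\subsection{Delta functions}
The left side of \eqref{MainEq} lifts to the perfect complex
\[
\cA=\cP^\vee\Lotimes_{A_m}\cI'^{\otimes m}.
\]
The maps $\cI'^{\otimes m}\to\cJ^{\otimes m}\otimes\cO\to\cP$ induce a map $\mathrm{ev}:\cA\to\cO_\cX$.

\begin{thm}\label{DeltaThm}
The map $\mathrm{ev}$ is a quasi-isomorphism onto $\cF$.
The sheaf $\cF$ has length at most $\min(m,n)$ at every point.
\end{thm}

\begin{proof}
A fiber of $\cI'$ is the kernel of a map from a module of projective dimension at most $1$ onto one of projective dimension at most $2$.
So it has projective dimension at most $1$.
It is projective away from $o$ and the second cycle.
A fiber of $\cP^\vee$ is supported on the orderings $(p_1,\dots,p_m)$ of the first cycle, and exactly $a(z)$ of the $p_i$ lie in $\Theta$.
Hence $\cA$ has length at most $a(z)$ at $z$.
Lemmas \ref{Depth} and \ref{Strata} give
\begin{equation}\label{ADepth}
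H^i_z(\cA)=0\qquad\text{for }i<b(z)+\epsilon(z).
\end{equation}
In particular, $\cA$ is a sheaf.
At an associated point of $\cA$, we have $b=\epsilon=0$, so $a=0$, and then Lemma \ref{Depth} shows that the point is generic.
Thus $\cA$ is torsion-free.
The map $\mathrm{ev}$ is an isomorphism at the generic point, so it identifies $\cA$ with an ideal.

At a generic point of $\cW$, the fiber of $\cP$ is induced from the product of the fibers of $\cJ$ at the $p_i$.
The module $\cI'$ maps to zero in the fiber of $\cJ$ at the common point.
Therefore $\cA\subset\cF$.

In the other direction, pair $\Lambda^m(e\cI')$ with the dual of $\cP^{e,-}=\det e\cQ$.
This shows that $\cA$ contains the zeroth Fitting ideal of
\[
\mathcal N=\mathrm{coker}(e\cI'\to e\cQ)=(e\cJ\otimes\cO)/(e\cI+e\cI').
\]
The sheaf $\mathcal N$ vanishes where the cycles are disjoint, so $\cA=\cO$ there.

Now let $z$ be an associated point of $\cO/\cA$.
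The cycles meet at $z$, so $b(z)\geq1$.
Also $H^1_z(\cA)\ne0$, so \eqref{ADepth} forces $b(z)=1$ and $\epsilon(z)=0$.
\'Etale locally near $z$, the cycles can meet only at one simple point $p$ of the second cycle.
The first factor and the point $p$ define a smooth map to $\cM_m^\circ\times Y^\circ$, and $\mathcal N$ is the pullback of a line bundle on the universal subscheme.
That subscheme is reduced of pure codimension $2$, being finite, flat, and generically \'etale over $\cM_m^\circ$.
By Lemma \ref{Strata}, the Fitting ideal of $\mathcal N$ equals $\cF$ at $z$.
So $\cF/\cA\subset\cO/\cA$ has no associated points, and $\cA=\cF$.

It follows that $\cF$ has length at most $m$.
By symmetry, it has length at most $n$.
\end{proof}

\subsection{The matching complex}
\subsubsection{Definition}
A \textit{matching} $\phi$ is a bijection between a subset of $\{1,\dots,m\}$ and a subset of $\{1,\dots,n\}$, viewed as a set of pairs.
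Let $N_\phi\subset\cP^\vee$ and $N'_\phi\subset\cP'$ be the summands obtained by applying the idempotent $f$ in every unmatched position.
If $|\phi|=k$, put
\[
C_\phi=N_\phi\otimes_{A^{\otimes k}}N'_\phi,
\]
where each pair $(i,j)\in\phi$ identifies the $i$th action of $A$ on $N_\phi$ with the $j$th action on $N'_\phi$.

For $\phi\subset\phi'$, the inclusions of summands induce a map $C_\phi\to C_{\phi'}$.
The alternating sum of these maps makes $\bigoplus_\phi C_\phi\otimes\det\CC^\phi$ a complex, with $C_\phi$ in degree $|\phi|$.
Let
\[
\cC=\big[C^0\to C^1\to\cdots\to C^{\min(m,n)}\big]
\]
be the summand on which $\Sigma_m$ acts by the sign and $\Sigma_n$ acts trivially.
Its first term is the line bundle
\begin{equation}\label{CZero}
C^0=(\det f\cQ)^{-1}\boxtimes\cP'^{f,+}.
\end{equation}

\begin{lem}\label{CM}
The tensor product defining $C_\phi$ agrees with the derived one.
The sheaf $C_\phi$ has length at most $2k$, and its associated points have codimension $2k$.
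\end{lem}

\begin{proof}
By the Koszul resolution, the derived tensor product is a complex of vector bundles in degrees $[-2k,0]$.
It is exact unless the two cycles have a common subcycle of degree $k$.
By Lemma \ref{Strata}, that happens in codimension at least $2k$.
Now apply Lemma \ref{Depth}.
\end{proof}

\subsubsection{Exactness}

\begin{thm}\label{MatchThm}
The complex $\cC$ is quasi-isomorphic to $\cF\otimes C^0$.
\end{thm}

\begin{proof}
Put $\mu=\min(m,n)$.
The case $\mu=0$ is trivial, so let $\mu\geq1$.
By Lemmas \ref{Strata} and \ref{CM}, the associated points of $C^1$ are generic points of $\cW$.
At such a point, $C^0\to C^1$ is the restriction of $C^0$ to $\cW$.
So its kernel is $\cF\otimes C^0$ everywhere.
It remains to show that $\cC$ has no cohomology in positive degrees, which we do by induction on $m+n$.

Suppose that the union of the two cycles at a closed point contains at least two distinct points.
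Split these points into two nonempty groups and factorize both $\cM_m$ and $\cM_n$ accordingly.
By Proposition \ref{Props}(2), we may replace $\cP$ and $\cP'$ by exterior products, and $\Sigma_m$ and $\Sigma_n$ by the corresponding Young subgroups.
A matching that joins the two groups then has $C_\phi=0$.
So $\cC$ pulls back to the exterior product of two smaller matching complexes.
By Lemma \ref{CM}, this product is derived, and by induction it has no cohomology in positive degrees.

Let $K$ be the cone of $\cF\otimes C^0\to\cC$, and suppose $K\ne0$.
Its cohomology lies in degrees $1,\dots,\mu$.
By the previous paragraph, it is supported where both cycles are concentrated at a single point $p$.
Lemma \ref{CM} shows that $\cC$ has length at most $\mu$, and Theorem \ref{DeltaThm} then shows that $K$ has length at most $\mu+1$.
Let $z$ be a generic point of the support of $K$, let $c$ be its codimension, and let $j\ge1$ be the lowest degree in which $K_z$ has cohomology.
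By Lemma \ref{Depth},
\begin{equation}\label{Key}
c\le j+\mu+1 .
\end{equation}

\textit{Case 1: $p=o$.}
Here $c\ge m+n+1$ by Lemma \ref{Strata}.
Since $j\le\mu$, the bound \eqref{Key} forces $j=m=n$ and $c=2m+1$.
So $C^m=\cP^\vee\otimes_{A_m}\cP'$ is nonzero at $z$.
By \eqref{Orth}, the point $z$ lies on the diagonal of $\pi^{-1}(m\cdot o)\times\pi^{-1}(m\cdot o)$.
This diagonal has dimension at most $m$, so $c\ge3m+1$, a contradiction.

\textit{Case 2: $p\ne o$.}
Near $z$ we have two families of subschemes $\cZ,\cZ'$ of $Y^\circ$.
Let $\mathcal B$ be the pushforward of $\cO_{\cZ\cap\cZ'}$ to $\cX$, and let $\ell$ be the dimension of its fiber at $z$.
Thus $1\le\ell\le\mu$.
By Morita equivalence and Proposition \ref{Props}(1), the sheaf $C^k\otimes(C^0)^{-1}$ is the $\Sigma_k$-alternating part of
\[
\cH^{\Sigma_{m-k}}\otimes_{\cO_{Y^k}}\cH'^{\,\Sigma_{n-k}}.
\]
The $\Sigma_{m-k}$-invariant functions on $Y^m$ are generated by the symmetric functions and the functions of the first $k$ points.
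So $\cH^{\Sigma_{m-k}}$ is a quotient of $\cO_\cZ^{\otimes k}$, and similarly for $\cH'$.

We thus have surjections $\Lambda^k\mathcal B\to C^k\otimes(C^0)^{-1}$.
They send $g_1\wedge\dots\wedge g_k$ to the element whose component at $\phi$ is the determinant of the values of the $g_i$ at the matched points.
By Laplace expansion, they intertwine $1\wedge-$ with the differential of $\cC$.
The stalk $\mathcal B_z$ has $\ell$ generators, one of which may be taken to be $1$.
Hence $C^k_z=0$ for $k>\ell$, and $C_z^{\ell-1}\to C_z^\ell$ is onto.
So $j\le\ell-1$, and \eqref{Key} gives
\[
m+n\le c\le\ell+\mu\le m+n .
\]
Therefore $\ell=m=n$ and $c=2m$, and the subschemes $\cZ$ and $\cZ'$ coincide at $z$.
The locus of equal punctual subschemes has dimension $m+2$, so $c\ge3m-1$.
Thus $m=1$ and $j\le0$, again a contradiction.
\end{proof}

\subsection{Proving the identity}
We restrict to $s=0$ and take classes in $K_T(\fM_{\alpha,m}\times\fM_{\alpha,n})$.
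All the maps above are $T$-equivariant.
Write
\[
\mathsf G_\kappa=\Omega[-X^{(\kappa)}/M]\,\TT[X^{(\kappa)}],
\]
and let a subscript $m$ denote the part of degree $m$.
The universal ideal has character $-D'/M$, so its $m$th tensor power has Frobenius series $\EE'_m$.
By \eqref{PhiEq} and Theorem \ref{DeltaThm},
\begin{equation}\label{Left}
\Phi(\EE'_m)=[\cF].
\end{equation}

Next, $\Sigma_m\times\Sigma_n$ permutes the matchings of size $k$ transitively, with stabilizer $\Sigma_k\times\Sigma_{m-k}\times\Sigma_{n-k}$.
On the factor $\Sigma_k$, the signs coming from $\det\CC^\phi$ and from $\Sigma_m$ cancel.
Let $\cP'_{[k]}$ be the part of $\cP'$ on which $\Gamma_{n-k}$ acts through $\kappa^{\otimes(n-k)}$.
Lemma \ref{CM} then gives
\[
C^k=\cP^\vee\Lotimes_{A_m}\Ind\Big(\cP'_{[k]}\boxtimes\big((Af)^{\otimes(m-k)}\otimes\sgn\big)\Big).
\]
At $s=0$, the Frobenius series of $\cP'_{[k]}$ is $(\TT[X^{(\kappa)}]\Frob P')_k$.
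That of the other factor is $(-1)^{m-k}\Omega[-X^{(\kappa)}/M]_{m-k}$.
Summing over $k$, and using Theorem \ref{MatchThm} and \eqref{CZero}, we obtain
\begin{equation}\label{Right}
\Phi\big((\mathsf G_\kappa\Frob P')_m\big)=(-1)^m[\cC]=(-1)^m\,[\cF]\,\big(\det V^{(\kappa)}\big)^{-1}\,(\Frob P')[\kappa].
\end{equation}
Under $\Phi$, the operator $\nabla_\alpha^{(\kappa)}$ is multiplication by $(-1)^m\det V^{(\kappa)}$.
Comparing \eqref{Left} and \eqref{Right} gives the degree $m$ part of \eqref{MainEq}.
This proves Theorem \ref{Main}.\qed

\section{Cyclic groups}\label{CyclicSec}
Let $\Gamma=\ZZ/r\ZZ$ with $r\ge2$.
We check that $H$ restricts to $H_\lambda$ at each monomial ideal $I_\lambda$.
That some Procesi bundle has this property is the theorem of \cite{BF}; what we need is that ours does.

\subsection{Conventions}
We follow \cite{RW}.
The box $(a,b)$ has weight $q^at^b$, content $b-a$, and color $b-a\bmod r$.
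Let $\sigma$ be the character of color $1$, so that $M=(1-q\sigma^{-1})(1-t\sigma)$.
The $i$th component $\lambda^{(i)}$ of $\quot(\lambda)$ is read from the beads ${}^t\lambda_j-j$ that are congruent to $i$ modulo $r$.

The $T$-fixed points of $\fM_{\alpha,n}$ are the $I_\lambda$ with $\core(\lambda)=\alpha$ and $|\quot(\lambda)|=n$.
A core with charges $(c_0,\dots,c_{r-1})$ has invariant $\alpha=\sum_i(c_{i-1}-c_i)\sigma^i$.
So the operations $w_0$ and $\sigma$ of \cite{RW}, which reverse and rotate the charges, are $\alpha\mapsto-\alpha^*$ and $\alpha\mapsto\sigma\alpha$.

The polynomial $H_\lambda$ is characterized by $H_\lambda[\one]=1$ and
\begin{equation}\label{Triang}
\begin{aligned}
H_\lambda[(1-q\sigma^{-1})X]&\in\mathrm{span}\{s_{\quot(\mu)}:\mu\ge\lambda\},\\
H_\lambda[(1-t^{-1}\sigma^{-1})X]&\in\mathrm{span}\{s_{\quot(\mu)}:\mu\le\lambda\},
\end{aligned}
\end{equation}
where $\mu$ has the same core and size as $\lambda$, and the order is dominance.
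The cotangent weights of $\fM_{\alpha,n}$ at $I_\lambda$ are the pairs $q^{a+1}t^{-l}$, $q^{-a}t^{l+1}$.
Here $a$ and $l$ are the arm and leg of one of the $n$ boxes whose hook length is divisible by $r$.
None of these weights is trivial on the subtorus $T_1=\{qt=1\}$.

\subsection{Triangularity}
Let $G_\lambda$ be the Frobenius series of the fiber of $P$ at $I_\lambda$.

\begin{lem}\label{QT}
At $t=q^{-1}$, the function $G_\lambda[(1-q\sigma^{-1})X]$ is a nonzero multiple of $s_{\quot(\lambda)}$.
\end{lem}

\begin{proof}
The torus $T_1$ fixes $s$.
Its fixed locus in $\cM_n$ is \'etale over $\Aff$ at each $I_\lambda$, and the scaling action contracts it to these points.
So it is a disjoint union of sections, one through each $I_\lambda$.
Characters of equivariant bundles are constant along a section, so we may compute at $s=1$.

First take $n=1$.
For each $i$, one $r$-ribbon can be added to the core whose largest content $d_i$ is congruent to $i$.
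Hence the fiber $Y_1$ has $r$ fixed points $p_i$.
The cotangent weights at $p_i$ are $q^{\pm r}$, and the fiber of $\cJ$ there has character $q^{-d_i}\sum_{j=0}^{r-1}q^j\sigma^{i-j}$.

For general $n$, a fixed point of $\Hilb^n(Y_1)$ is given by a partition $\nu^{(i)}$ at each $p_i$.
The bundle $\cQ$ has $T_1$-character
\[
\sum_iq^{-d_i}\,\frac{1-q^r}{1-q}\,B_{\nu^{(i)}}(q^r,q^{-r})
\]
at this point.
The $d_i$ are distinct modulo $r$, so this character determines the $\nu^{(i)}$.
On the other hand, $\lambda\setminus\alpha$ is tiled by $r$-ribbons, and a box of content $c$ in $\lambda^{(i)}$ gives a ribbon with largest content $d_i+rc$.
So the section through $I_\lambda$ has $\nu^{(i)}=\lambda^{(i)}$.

By Proposition \ref{Props}(1) and \cite{Hai01}, the value of $G_\lambda$ at $t=q^{-1}$ is a monomial times
\[
\prod_i\widetilde H_{\lambda^{(i)}}\Big[\sum_{j=0}^{r-1}q^jX^{(i-j)};q^r,q^{-r}\Big],
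\]
where $\widetilde H_\nu$ is the ordinary modified Macdonald polynomial.
The plethysm $1-q\sigma^{-1}$ turns the $i$th argument into $(1-q^r)X^{(i)}$.
Finally, $\widetilde H_\nu[(1-q)X;q,q^{-1}]$ is a nonzero multiple of $s_\nu$.
\end{proof}

\begin{prop}\label{Restrict}
The restriction of $H$ to $I_\lambda$ is $H_\lambda$.
\end{prop}

\begin{proof}
We must check \eqref{Triang} for $G_\lambda$.
Fix $\mu$, and let $K$ be the multiplicity space of $V_{\quot(\mu)}$ in the Koszul complex of $x_1,\dots,x_n$ acting on $P$.
The character of $K$ at $I_\lambda$ is the coefficient of $s_{\quot(\mu)}$ in $G_\lambda[(1-q\sigma^{-1})X]$.

The complex $K$ is supported where $x$ is nilpotent on $R/I$.
Stratify this locus by the Jordan type $\nu$ of $x$.
Passing to the $x$-adic associated graded and then contracting $y$ takes an ideal of type $\nu$ to $I_\nu$.
So the stratum $C_\nu$ is the attracting cell of $I_\nu$ for a cocharacter whose weights on $x$ and $y$ have opposite signs.
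It is an affine space of dimension $n$, and its closure meets only strata of type $\le\nu$.
Since $K$ has length at most $n$, Lemma \ref{Depth} shows that it is a sheaf whose support has pure codimension $n$.

Let $\nu$ be maximal among the partitions with $I_\nu$ in the support.
Near $I_\nu$, the support is then $C_\nu$.
The character of $K$ at $I_\nu$ is the product of the factors $1-w$, over the conormal weights $w$ of $C_\nu$, and a virtual character of positive dimension.
It is therefore nonzero on $T_1$, and Lemma \ref{QT} gives $\nu=\mu$.
Thus $I_\lambda$ lies in the support only if $\lambda\le\mu$, which is the first condition.

For the second condition, use the dual Koszul complex of $y_1,\dots,y_n$ and the Jordan type ${}^t\nu$ of $y$.
Lemma \ref{QT} still applies, since the two plethysms in \eqref{Triang} agree on $T_1$.
\end{proof}

\section{Consequences}\label{ConsSec}

\subsection{The adjoint of nabla}
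We prove Theorem \ref{Adjoint}.
Put $\alpha'=-\eta\alpha^*$.
Since $\kappa\in\{\one,\eta\}$, we have
\begin{equation}\label{ClassEq}
\eta^{-1}(1+\alpha'-\kappa)=-(1+\alpha-\kappa)^* .
\end{equation}
Let $\cJ,\cM_n,\cP,f$ be as in Section \ref{DefSec}, for $J=I_\alpha$ and the character $\kappa$.
Inversion on $\Gamma$ identifies $A^{\mathrm{op}}$ with the algebra of another generic parameter, and the two algebras have the same center.
Let $\cJ',\cM_n',\cP',f'$ be the corresponding objects for $A^{\mathrm{op}}$, the module $J'=I_{\alpha'}\otimes\eta^{-1}$, and the character $\kappa\eta^{-1}$.
The nabla operator of these data is $\nabla'=\eta^{-1}\nabla_{\alpha'}^{(\kappa)}\eta$.
Both $\cM_n$ and $\cM'_n$ contain $\cM_n^\circ$.

\begin{lem}\label{SameL}
The line bundles $f\cJ$ and $f'\cJ'$ on $Y^\circ$ are $T$-equivariantly isomorphic.
\end{lem}

\begin{proof}
Define a homomorphism $\delta:\Rep(\Gamma)\to\mathrm{Pic}(Y^\circ)$ by $\delta(U)=\det(eA\otimes_\Gamma U)$.
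By \eqref{JRes}, we have $e\cJ=\delta(1+\alpha)$.
Also $f\cJ=fAe\otimes e\cJ$, and $fAe$ is dual to $eAf=\delta(\kappa)$.
So $f\cJ=\delta(1+\alpha-\kappa)$.
Since $Ae$ is dual to $eA$, the corresponding homomorphism for $A^{\mathrm{op}}$ is $U\mapsto\delta(-U^*)$.
By \eqref{ClassEq}, the two line bundles are isomorphic.

The only units on $Y^\circ$ are the constants, so an isomorphism is equivariant up to a character of $T$.
On $Y_0\setminus\{o\}$, both bundles restrict equivariantly to $\Hom_\Gamma(\kappa,R)$, whose automorphisms are scalars.
Hence the character is trivial.
\end{proof}

Consider the bundle of $\Gamma_n\times\Gamma_n$-modules
\[
\mathcal E=\cP\otimes(\cP^\vee\otimes\sgn)\otimes\det f\cQ
\]
on $\cM_n$, and its analogue $\mathcal E'$ on $\cM_n'$.
Unwinding the definitions gives $\Phi(h)=(-1)^n\langle\Frob(P^\vee\otimes\sgn),h\rangle'$.
By \eqref{PhiEq}, the number $\langle g,\nabla_\alpha^{(\kappa)}h\rangle'$ is therefore the pairing of $g\otimes h$ with the Frobenius series of $\chi(\mathcal E|_{s=0})$.
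The same holds for $\nabla'$ and $\mathcal E'$.
So it suffices to show that $\chi(\mathcal E)$ and $\chi(\mathcal E')$ agree after exchanging the two copies of $\Gamma_n$.

On $\cM_n^\circ$, Proposition \ref{Props}(1) shows that $\cP'$ is $\cP^\vee\otimes\sgn$ up to a line bundle, and Lemma \ref{SameL} gives $\det f\cQ\cong\det f'\cQ'$.
So, after the exchange, the complexes $G=R\pi_*\mathcal E$ and $G'=R\pi'_*\mathcal E'$ are equivariantly isomorphic on $\cS_n^\circ$.
We extend this isomorphism by the uniqueness argument for minimal extensions of perverse coherent sheaves \cite{AB}.

Let $z\in\cS_n\setminus\cS_n^\circ$ be a point whose cycle has $N$ distinct points other than $o$, and put $d=n-N\ge1$.
Then $z$ has codimension at least $2d+1$, and the fibers of $\pi$ and $\pi'$ over $z$ have dimension at most $d$.
In particular, $R^d\pi_*$ is right exact at $z$.
Since $\det f\cQ$ is globally generated, $\mathcal E$ is a quotient of a sum of copies of $\cP\otimes\cP^\vee$, which has no higher direct images.
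So $G_z$ has cohomology only in degrees $\le d-1$.

On the other hand, every point of $\cM_n'$ over $z$ has codimension at least $d+1$.
So the local cohomology $R\Gamma_zG'$ lies in degrees $\ge d+1$.
It follows that
\[
R\Gamma_z\,R\mathcal Hom(G,G')=R\Hom(G_z,R\Gamma_zG')
\]
lies in degrees $\ge2$.
As this holds at every $z\notin\cS_n^\circ$, each morphism $G\to G'$ over $\cS_n^\circ$ extends uniquely to $\cS_n$.
The same is true for any ordered pair taken from $G$ and $G'$.
Hence our isomorphism extends to an isomorphism, which is equivariant by uniqueness.
This proves that $\nabla'$ is the adjoint of $\nabla_\alpha^{(\kappa)}$.
The last two assertions of Theorem \ref{Adjoint} follow by taking $\kappa=\one$ and comparing a general $\eta$ with $\eta=\one$.\qed

\subsection{Reciprocal identities}
We prove Theorem \ref{Duality} by the formal argument of \cite{GHT,RW}.
Let $u^{\deg}$ multiply the part of degree $k$ by $u^k$, and consider the power series
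\[
\Xi=\big\langle u^{\deg}\mathsf G_\one H',\ \eta^{-1}\nabla_\alpha\mathsf G_\one H\big\rangle'.
\]
By Theorem \ref{Adjoint}, the adjoint of $\eta^{-1}\nabla_\alpha$ is $\eta^{-1}\nabla_{\alpha'}$.
Since $\alpha=-\eta\alpha'^*$, the series $\Xi$ is unchanged when the two factors are exchanged.

By Theorem \ref{Main}, the second argument of $\Xi$ is $\eta^{-1}\EE$.
By \eqref{DeltaFn}, pairing with it is evaluation at $\eta\iota D$.
The first argument is $\Omega[-uX^{(\one)}/M]\,H'[1+uX]$, and evaluation at $\eta\iota D$ sends $-X^{(\one)}/M$ to
\[
(-D/M)^{(\eta)}=I_\alpha^{(\eta)}-V^{(\eta)}.
\]
Therefore
\[
\Xi=\Omega\big[uI_\alpha^{(\eta)}\big]\,\lambda_{-u}\big(V^{(\eta)}\big)\,H'[1+u\eta\iota D].
\]
For $m=n=0$, the symmetry of $\Xi$ says that $\Omega[uI_\alpha^{(\eta)}]=\Omega[uI_{\alpha'}^{(\eta)}]$.
Canceling this factor gives the duality in general.
The case $m=0$ is the first formula in \eqref{Eval}, and its coefficient of $u^n$ is the second.\qed

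\subsection{Return to cyclic groups}
By Proposition \ref{Restrict}, the formula in Corollary \ref{CyclicCor} is the restriction of \eqref{MainEq} to $I_\lambda$.
By \eqref{Eval}, we have $H_\lambda[\iota D_{w_0\alpha}]=T^{(0)}_\lambda$.
The case $k=0$ of the formula can thus be written as
\[
\EE_\lambda=\nabla_\alpha\,\Omega\left[\frac{X^{(0)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]\TT[X^{(0)}]\,\nabla_\alpha\left(\frac{H_\lambda}{H_\lambda[\iota D_{w_0\alpha}]}\right),
\]
which is \cite[Theorem 1.1]{RW}.
Applying $\sigma^{-k}$, and using the relation $\sigma^{-k}\nabla_\alpha\sigma^k=\nabla_{\sigma^{-k}\alpha}$ from Theorem \ref{Adjoint}, gives \cite[Theorem 1.2]{RW}.
This proves Corollary \ref{CyclicCor}.\qed

\end{document}
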